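\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}

\title{\bf A Stronger Tower Weak Gravity Conjecture\\ from Infrared Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andriolo, Junghans, Noumi and Shiu argued that positivity of photon scattering on a circle requires a tower of particles whose charge-to-mass ratios are bounded from below. Their argument covers scalars only and assumes that a UV-sensitive parameter is small. We strengthen it in two ways. First, we subtract the calculable pair-production cut from the dispersion relation. This yields a tower for any mixture of scalars and fermions and any number $N$ of $U(1)$'s. The tower satisfies the convex-hull condition by itself, with an asymptotically optimal constant, and contains bifundamentals in every orthogonal basis. Its charges, and at bounded charge-to-mass ratio also its size, grow at least like $1/(mr)$, where $m$ is a light mass and $r$ the radius. The UV-sensitive parameter need only stay below a quantity of this order. Second, we remove all assumptions on this parameter for theories in which gravity is unitarized at tree level. We prove that the graviton pole then forces infinitely many distinct charges if $N\ge3$, and also if $N=2$ unless the charges form a single hexagon. This second result does not bound the masses.
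\end{abstract}

\tableofcontents

\section{Introduction}

A central aim of the swampland program is to find out which effective field theories (EFTs) can be coupled to quantum gravity. One of the best studied criteria is the weak gravity conjecture (WGC) \cite{AMNV}. In 4D Einstein-Maxwell theory with reduced Planck mass $M_4$, it demands a particle with
\begin{equation}
z=\frac{gqM_4}{m}\ge\frac{1}{\sqrt2}\,. \label{wgc}
\end{equation}
For several $U(1)$'s, it turns into a convex-hull condition on the vectors $\vec z$ \cite{CRhull}. Dimensional reduction and perturbative string theory suggest much more, namely a tower of superextremal particles with growing charges \cite{HRR1,HRR2,MSS}. See \cite{Cota} for a discussion of when such towers should be expected.

\medskip
It is natural to ask how much of this follows from general principles. An argument for the convex-hull condition based on wormholes was recently given in \cite{DIM}. We follow the older idea of Cheung and Remmen \cite{CR}, who applied the positivity bounds of \cite{Adams} to loops of charged matter. They obtained a bound like \eqref{wgc} if a UV-sensitive parameter $\gamma$ is small. For one charged particle, this has been extended to all dimensions and to spins up to one \cite{BFS}.

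\medskip
Andriolo, Junghans, Noumi and Shiu \cite{AJNS} generalized the method to several $U(1)$'s and obtained a tower from it. They put a theory with one $U(1)$ on a circle of radius $r$, froze the moduli and scattered the photon off the Kaluza-Klein (KK) photon. From order-of-magnitude estimates of the KK sums, they concluded that a scalar of mass $m\ll r^{-1}$ must be accompanied by about $1/(mr)$ heavy particles with $z\gtrsim1$. For fermions they found no tower.

\medskip
Two later developments are important for us. The first is that positivity bounds become stronger when known parts of the dispersion integral are subtracted \cite{Bellazzini,BRSS,dRMT}. Alberte, de Rham, Jaitly and Tolley \cite{QED} did this for 4D QED coupled to gravity. They observed that a negative term of order $z^2$ survives the subtraction, so that new physics of some kind is needed at the scale $\sqrt{gqmM_4}$, unless positivity fails. The graviton pole does allow it to fail \cite{TAH,CMRS,HMRV,Reverse}, and Caron-Huot and Tokuda \cite{CHT} exhibited a Reggeized model that accounts for the whole negative term. The assumption on $\gamma$ is thus a real restriction.

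\medskip
The second development is that the graviton pole itself requires charged particles if gravity is unitarized at tree level \cite{HHRR}. For non-Abelian groups, this leads to infinite towers and strong completeness theorems \cite{Calisto,LRR,Rodina1}. Further results follow from extra assumptions on the Regge limit or on the higher-spin spectrum \cite{Calisto2,Rodina2}. Without such assumptions, the argument was found to stop after finitely many steps for $U(1)$ and $U(1)^2$, and it was expected to do so for every Abelian group \cite{Calisto}.

\medskip
In this paper, we use both developments to improve on \cite{AJNS}. We first apply the subtraction of \cite{QED} on a circle, where the negative term is enhanced by $1/(mr)$. We bound the contribution of every possible scalar or fermion and arrive at one explicit inequality, Eq.~\eqref{main}. It gives a tower for fermions as well as scalars, and in every direction of an $N$-dimensional charge space. It also shows that the tower has large charges and is superextremal. Neither frozen moduli nor the unknown KK graviton loops of \cite{AJNS} are needed. Like its predecessor, this result is conditional on $\gamma$.

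\medskip
We then keep the graviton pole and assume nothing about $\gamma$. We show that, contrary to the expectation above, the sum rule of \cite{HHRR,Calisto} forces an infinite tower with bifundamentals for $U(1)^N$ with $N\ge3$. For $N=2$, we show that the finite example of \cite{Calisto} is the only one. To our knowledge, this is the first derivation of an infinite tower of Abelian charges from these assumptions alone. It gives no information on masses, so we do not obtain an unconditional proof of the tower WGC.

\medskip
Sec.~\ref{sec:circle} derives the subtracted positivity bound on a circle, and Sec.~\ref{sec:tower} extracts the tower from it. Sec.~\ref{sec:pole} treats the graviton pole and can be read independently. Sec.~\ref{sec:concl} summarizes the results. The loop computations are collected in Apps.~\ref{app:pair} and \ref{app:ff}.

\section{Infrared Consistency on a Circle}
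\label{sec:circle}

\subsection{Setup}

We consider a 4D EFT with cutoff $\Lambda$ and action
\begin{equation}
\Gamma=\int\d^4x\sqrt{-g}\,\bigg[\frac{M_4^2}{2}R-\frac14\sum_{i=1}^N F_i^2\bigg]
+\Gamma_\text{matter}+\text{H.O.}
\end{equation}
The matter consists of finitely many minimally coupled complex scalars and Dirac fermions, in any combination, with masses $m_a>0$ and charges $q_{ai}$. ``H.O.'' denotes higher-derivative operators built from the metric and the gauge fields. We define
\begin{equation}
\vec Q_a=M_4\,(g_1q_{a1},\ldots,g_Nq_{aN})\,,\qquad \vec z_a=\frac{\vec Q_a}{m_a}\,.
\end{equation}

\medskip
We compactify $x^3$ on a circle of radius $r$ with periodic boundary conditions and vanishing Wilson lines, so that charge conjugation is unbroken. As in \cite{AJNS}, we work at one loop and assume that the tadpoles of the flat background are cancelled. Unlike there, we keep the radion and the Wilson-line scalars as light fields. Their loop-induced masses affect our coefficients only at higher order. We also choose an energy $\mu$ with
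\begin{equation}
r^{-1}\le\mu\ll\Lambda\,.
\end{equation}
Dropping the index $a$, we describe the KK modes of a particle by
\begin{equation}
m_n^2=m^2+\frac{n^2}{r^2}\,,\qquad c_n=\frac{m^2}{m_n^2}\in(0,1]\,,\qquad \mu_n=\max(\mu,m_n)\,.
\end{equation}

\medskip
Let us scatter two zero modes of the 4D photons, specified by unit vectors $\vec u,\vec v\in\mathbb R^N$, and write $Q_u=\vec u\cdot\vec Q$, $Q_v=\vec v\cdot\vec Q$. Each photon has two polarizations, which in 3D are a vector and a Wilson-line scalar. The elastic amplitude $\mathcal M$, averaged over these polarizations, is symmetric under $s\leftrightarrow u$. We normalize its $s^2$ terms near the forward limit as
\begin{equation}
2\pi rM_4^4\,\mathcal M\supset-\frac{M_4^2s^2}{t}+\frac{C(\vec u,\vec v)}{7680\pi^2}\,s^2\,,
\qquad C=\sum_aC_a+\gamma(\vec u,\vec v)\,. \label{defC}
\end{equation}
Here $C_a$ is the charge-dependent part of the loop of particle $a$. Following \cite{CR,AJNS}, we collect everything else in $\gamma$. This includes the H.O.\ terms, the $\mathcal O(z^0)$ part of the matter loops, and all photon and graviton loops with whatever infrared regulator they need. In particular, KK gravitons and KK photons only enter through $\gamma$.

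\subsection{Analyticity Constraints}

Three classes of diagrams contribute to $C_a$. In the first, four photons attach to the matter loop. In the second, a zero mode of the 4D metric is exchanged in the $s$- or $u$-channel and one vertex is corrected by the loop. The third is the same exchange in the $t$-channel. Charge conjugation forbids the exchange of a single photon and its mixing with the metric.

\medskip
By power counting, the first two classes grow at most like $s$ times logarithms at $t=0$. Their $s^2$ coefficient is therefore $\frac2\pi\int\d s\,\text{Im}\,\mathcal M/s^3$, as was checked explicitly in 4D in \cite{QED}. The third class is a polynomial in $s$. Its $s^2$ coefficient comes from the 3D graviton alone and is fixed by the slope of the gravitational form factor of the photon. The two pieces are computed in Apps.~\ref{app:pair} and \ref{app:ff}, with the result
\begin{align}
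C_a&=\frac{30}{\pi r}\sum_n\int\d p_1\d p_2\,\frac{\rho}{E^7}
-\frac{Q_u^2+Q_v^2}{r}\sum_n\frac{F(c_n)}{m_n^3}\,, \label{Ca}\\
\rho&=Q_u^2Q_v^2\,\frac{h(m^2)+h(p_T^2)}{m_T^4}-(\vec u\cdot\vec v)\,Q_uQ_v\,\frac{h(p_T^2)}{m_T^2}\,. \label{rho}
\end{align}
The photons collide along $x^1$, and the integral runs over the momentum of one particle of the produced pair. We have set $p_T^2=p_2^2+n^2/r^2$, $m_T^2=m^2+p_T^2$, $E^2=m_T^2+p_1^2=s/4$ and
\begin{equation}
h(w)=2w^2\quad\text{(scalars)}\,,\qquad h(w)=4w(2E^2-w)\quad\text{(fermions)}\,. \label{h}
\end{equation}
Performing the integral gives
\begin{equation}
C_a=\frac1r\sum_n\frac{1}{m_n^3}\left[P(c_n)\frac{Q_u^2Q_v^2}{m_n^2}
-J(c_n)(\vec u\cdot\vec v)Q_uQ_v-F(c_n)(Q_u^2+Q_v^2)\right] \label{modes}
\end{equation}
with the polynomials of Table~\ref{tab}. For $mr\to\infty$, the sums become integrals and
\begin{equation}
C_a\to\alpha\left[z_u^2z_v^2-(\vec u\cdot\vec v)z_uz_v-\tfrac12(z_u^2+z_v^2)\right]\,, \label{4d}
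\end{equation}
where $z_u=Q_u/m$. This reproduces the 4D heat-kernel result of \cite{AJNS} for both spins.\footnote{The averaged amplitude is twice the combination of Wilson coefficients used in Sec.~3.4 of \cite{AJNS}. Accordingly, $\alpha/7680\pi^2$ is twice their $\alpha_s=1/720\pi^2$ or $\alpha_f=11/1440\pi^2$.}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc}
\toprule
 & scalar & fermion\\
\midrule
$P(c)$ & $24-40c+35c^2$ & $72+80c-70c^2$\\
$J(c)$ & $32-48c+20c^2$ & $96-24c-40c^2$\\
$F(c)$ & $8-4c$ & $24+8c$\\
$\alpha$ & $64/3$ & $352/3$\\
\bottomrule
\end{tabular}
\caption{\label{tab}\emph{One-loop coefficients of a KK mode, and the 4D coefficient $\alpha$.}}
\end{table}

\medskip
We now make the analyticity assumption of \cite{CR,AJNS}: once the graviton pole is dropped, the \emph{full} forward amplitude obeys a twice-subtracted dispersion relation with a non-negative imaginary part. Those papers deduce $C\ge0$. However, the same relation also says that $C$ is at least the contribution of charged pairs with $E<\mu$, which is calculable in the EFT.

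\medskip
Let $C_a(\mu)$ denote \eqref{Ca} with the integral restricted to $E\ge\mu$. By \eqref{sq}, the squared pair-production amplitude is proportional to $\rho+\frac14(\vec u\cdot\vec v)^2h(p_T^2)$. This is non-negative and at least $\rho$. The pairs of species $a$ with $E<\mu$ therefore contribute at least $\max\{0,C_a-C_a(\mu)\}$, and we obtain
\begin{equation}
\sum_a\min\{C_a,C_a(\mu)\}+\gamma(\vec u,\vec v)\ge0\,. \label{pos}
\end{equation}
If dropping the pole leaves a finite remainder in the dispersion relation, as in \cite{TAH,CHT}, then \eqref{pos} holds with this remainder absorbed into $\gamma$. We adopt this convention. No further approximation is made in going from \eqref{pos} to \eqref{main}.

\subsection{Bounds on Charge-to-Mass Ratios}
\label{sec:bounds}

We next determine which particles can contribute positively to \eqref{pos}, and by how much. We consider the cases $\vec u=\vec v$ and $\vec u\perp\vec v$, so that $\eta\equiv\vec u\cdot\vec v$ is $1$ or $0$. Both can be treated at once in terms of
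\begin{equation}
W=Q_u^2+Q_v^2\,,\qquad \kappa^2=\frac{2Q_u^2Q_v^2}{W}\,,
\end{equation}
with $\kappa=0$ if $W=0$. For $\vec u=\vec v$, we simply have $\kappa=|Q_u|$. For $\vec u\perp\vec v$,
\begin{equation}
\kappa^2\le2\min(Q_u^2,Q_v^2)\,,\qquad \kappa^2\le\tfrac12W\le\tfrac12|\vec Q|^2\,, \label{kappa}
\end{equation}
so that $\kappa$ is large only for bifundamentals. In both cases, $\kappa\le|\vec Q|$.

\medskip
We start with $C_a$. Eq.~\eqref{modes} reads
\begin{equation}
C_a=\frac{W}{2r}\sum_n\frac1{m_n^3}\left[c_nP(c_n)\frac{\kappa^2}{m^2}-2F(c_n)-\eta J(c_n)\right]\,. \label{unsub}
\end{equation}
For scalars, $cP$ increases on $[0,1]$ while $2F$ and $2F+J$ decrease. At $c=1$, they equal $19$, $8$ and $12$. For fermions, $P\le120$, $2F\ge64c$ and $2F+J\ge96$, so that $(2F+\eta J)/cP$ is at least $8/15$ for $\eta=0$ and $4/5$ for $\eta=1$. Hence, for either spin and any radius,
\begin{equation}
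C_a\le0\quad\text{if}\quad\kappa^2\le z_*^2m^2\,,\qquad
z_*^2=\begin{cases}12/19&(\vec u=\vec v)\,,\\ 8/19&(\vec u\perp\vec v)\,.\end{cases} \label{b1}
\end{equation}

\medskip
Now consider $C_a(\mu)$. The second term in \eqref{rho} is non-positive in both cases. The coefficient of $Q_u^2Q_v^2$ is at most $2$ for scalars and at most $8E^2/m_T^2$ for fermions. In polar coordinates, $\d p_1\d p_2=E\,\d E\,\d\varphi$, and the angular average of $1/m_T^2$ is $1/(m_nE)$. Integrating over $E\ge\mu_n$, we find
\begin{equation}
C_a(\mu)\le\frac Wr\sum_n\frac{1}{m_n^3}\left[\frac{\kappa^2}{2}T_n-F(c_n)\right]\,,\qquad
T_n=\begin{cases}24\,m_n^3/\mu_n^5&\text{(scalars)}\,,\\ 120\,m_n^2/\mu_n^4&\text{(fermions)}\,.\end{cases} \label{sub}
\end{equation}
Since $F\ge4$ for scalars and $F\ge24$ for fermions, we have $T_n\le6F(c_n)/\mu^2$. Therefore
\begin{equation}
C_a(\mu)\le-\left(1-\frac{3\kappa^2}{\mu^2}\right)\frac Wr\sum_n\frac{F(c_n)}{m_n^3}\,. \label{b2}
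\end{equation}
This is where the subtraction matters. In \eqref{unsub}, a light particle contributes positively as soon as its $z$ is large enough. According to \eqref{b2}, it contributes negatively whenever its charge is small in units of $\mu/M_4$, regardless of its spin and of $z$.

\medskip
By \eqref{b1} and \eqref{b2}, positive terms in \eqref{pos} can only come from the set
\begin{equation}
\mathcal T(\vec u,\vec v)=\left\{a:\ \kappa_a>z_*m_a\ \text{ and }\ \kappa_a>\mu/\sqrt3\right\}\,. \label{T}
\end{equation}
To bound these terms, we introduce
\begin{equation}
\zeta_a=\frac{|\vec Q_a|}{\max(\mu,m_a)}\le|\vec z_a|\,.
\end{equation}
Since $z_*^2>1/3$, every particle in $\mathcal T$ has $\sqrt3\,\zeta>1$. We claim that the $n$-th term of \eqref{sub} is then at most $120\sqrt3\,\zeta|\vec Q|^4/(r\mu_n^5)$. For scalars, and for fermion modes with $m_n\ge\mu$, this follows from $W\kappa^2/2\le|\vec Q|^4$. A fermion mode with $m_n<\mu$ has an extra factor $\mu/m_n$. However, its term is positive only if $60\kappa^2m_n^2/\mu^4>24$, which implies $\mu/m_n<\sqrt{5/2}\,\zeta$. This proves the claim. Because $\mu_n\ge\max(\mu_0,|n|/r)$ and $\mu_0r\ge1$, we also have
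\begin{equation}
\frac1r\sum_n\frac1{\mu_n^5}\le\frac{1}{r\mu_0^5}+\int_{-\infty}^\infty\frac{\d p}{\max(\mu_0,|p|)^5}\le\frac{7}{2\mu_0^4}\,.
\end{equation}
With $420\sqrt3<728$, we conclude that
\begin{equation}
C_a(\mu)\le728\,\zeta_a^5\qquad\text{for }a\in\mathcal T\,. \label{b3}
\end{equation}

\medskip
The constant $z_*$ improves when $\mu r$ is large. A particle with $\mu^2/3<\kappa^2\le2m^2$ has $mr>\mu r/\sqrt6$. The three KK sums in \eqref{unsub} are then close to their limits in \eqref{4d}, where $C_a$ changes sign at $\kappa^2/m^2=1+\eta$. Hence, for any $0<\delta<\frac12$, we may use
\begin{equation}
z_*^2=2-\delta\quad(\vec u=\vec v)\,,\qquad z_*^2=1-\delta\quad(\vec u\perp\vec v) \label{sharp}
\end{equation}
in \eqref{T}, provided that $\mu r$ exceeds a constant that depends only on $\delta$.

\section{The Tower WGC}
\label{sec:tower}

Let $\mathcal L$ be the set of particles with $|\vec Q|^2\le\mu^2/6$. It contains all particles with $m\ll\mu$ and $z=\mathcal O(1)$. For these particles, the factor in parentheses in \eqref{b2} is at least $\frac12$. Keeping only $n=0$, we see that their total contribution to \eqref{pos} is at most $-\Delta$, where
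\begin{equation}
\Delta(\vec u,\vec v)=\sum_{b\in\mathcal L}f_b\,\frac{(\vec u\cdot\vec z_b)^2+(\vec v\cdot\vec z_b)^2}{m_br}\,,\qquad
f_b=\begin{cases}2&\text{(scalars)}\,,\\16&\text{(fermions)}\,.\end{cases}
\end{equation}
The particles in $\mathcal T$ obey \eqref{b3}, and all others contribute at most zero. For $\vec u=\vec v$ and for $\vec u\perp\vec v$, we thus arrive at our first main result,
\begin{equation}
\boxed{\ 728\sum_{a\in\mathcal T(\vec u,\vec v)}\zeta_a^5\ \ge\ \Delta(\vec u,\vec v)-\gamma(\vec u,\vec v)\,.\ } \label{main}
\end{equation}

\medskip
Suppose that the charges of the particles in $\mathcal L$ span $\mathbb R^N$, so that $\Delta>0$. Suppose also that
\begin{equation}
\gamma(\vec u,\vec v)\le\tfrac12\Delta(\vec u,\vec v) \label{hyp}
\end{equation}
for these pairs $\vec u,\vec v$. This covers the choice $\gamma=0$ made in \cite{AJNS}. For $mr\ll1$, it also leaves room for an $r$-independent violation of positivity of order $z^2$, which is the size discussed in \cite{QED}. Eq.~\eqref{main} then has the following consequences for any mixture of scalars and fermions.
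\begin{itemize}
\item \emph{The highly charged particles satisfy the convex-hull condition by themselves.} For every unit vector $\vec u$, there is a particle with
\begin{equation}
|\vec u\cdot\vec z_a|>z_*\,,\qquad|\vec u\cdot\vec Q_a|>\frac{\mu}{\sqrt3}\,.
\end{equation}
Since $12/19>1/2$, it is superextremal. For $\mu r\to\infty$, the radius $z_*$ tends to $\sqrt2$.

\item \emph{They include bifundamentals in every orthogonal basis.} By \eqref{kappa}, for every pair $\vec u\perp\vec v$ there is a particle with
\begin{equation}
|\vec u\cdot\vec Q_a|\,,\ |\vec v\cdot\vec Q_a|>\frac{\mu}{\sqrt6}\,,\qquad|\vec z_a|^2>2z_*^2\ge\frac{16}{19}\,.
\end{equation}
Both charges refer to 4D gauge fields, whereas the bifundamentals in the tower of \cite{AJNS} involve the KK $U(1)$.

\item \emph{They are numerous.} If $|\vec z_a|\le Z$ for all $a\in\mathcal T(\vec u,\vec v)$, then these particles are heavier than $\mu/(\sqrt3Z)$, and their number is
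\begin{equation}
|\mathcal T(\vec u,\vec v)|\ge\frac{\Delta(\vec u,\vec v)}{1456\,Z^5}\,. \label{count}
\end{equation}
\end{itemize}
Consider a family of theories in which the light particles have fixed $\vec z_b$ and masses of order $m$, with $mr\to0$ and $Z$ fixed. Then the size of the tower diverges at least like $1/(mr)$. So do its charges in units of the light charges. This holds in every direction of charge space.

\medskip
For many $U(1)$'s, we can go beyond the convex-hull condition. Let $N\ge2$ and average \eqref{pos} over all orthonormal pairs $\vec u,\vec v$. Because of \eqref{hyp}, there must be a particle for which both $\langle C_a\rangle$ and $\langle C_a(\mu)\rangle$ are positive. Eqs.~\eqref{unsub} and \eqref{b2} are linear in $W$ and $Q_u^2Q_v^2$, and
\begin{equation}
\langle W\rangle=\frac{2|\vec Q|^2}{N}\,,\qquad\langle Q_u^2Q_v^2\rangle=\frac{|\vec Q|^4}{N(N+2)}\,.
\end{equation}
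The thresholds of Sec.~\ref{sec:bounds} therefore apply with $\kappa^2$ replaced by $|\vec Q|^2/(N+2)$. Some particle thus satisfies
\begin{equation}
|\vec z_a|^2>\frac{8}{19}(N+2)\,,\qquad|\vec Q_a|^2>\frac{N+2}{3}\,\mu^2\,, \label{largeN}
\end{equation}
where $8/19$ becomes $1-\delta$ for large $\mu r$. The convex-hull condition alone does not imply this growth with $N$, since it can be met by sufficiently many particles with $|\vec z|=\mathcal O(1)$.

\medskip
Finally, neither the limiting constant $\sqrt2$ nor the scaling with $mr$ can be improved using \eqref{pos}. Take $N=1$, $\gamma=0$, one light particle with ratio $z$, and $K$ particles of mass $\mu$ with ratio $Z>\sqrt2$. Since $2F+J\le144$, the light particle contributes at least $-144z^2(2+1/mr)$. The heavy particles are not affected by the subtraction. For large $\mu r$, each contributes approximately $\alpha Z^2(Z^2-2)>0$. Hence \eqref{pos} can be satisfied with $K=\mathcal O(1/mr)$ particles that have $|Q|=Z\mu$.

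\section{Infrared Consistency with the Graviton Pole}
\label{sec:pole}

Assumption \eqref{hyp} can fail. In the model of \cite{CHT}, the graviton is Reggeized at tree level, and the Regge residue inherits the form factor generated by the light particles. On a circle, we would expect this mechanism to produce a $\gamma$ that cancels the last term of \eqref{Ca}. We now show that tree-level completions of gravity require a tower for a different reason.

\subsection{Setup}

We adopt the assumptions of \cite{HHRR,Calisto}, in any dimension $D\ge4$. At leading order in the coupling, the elastic amplitude of any two particles is meromorphic, with poles only from one-particle exchange. At fixed small $t<0$, it grows more slowly than $s^2$ on a sequence of large circles in the $s$-plane (see \cite{HZ}). Its $s^2$ coefficient contains the universal graviton pole $-8\pi G_N/t$. As in \cite{Calisto}, this is assumed for all particles of the tree-level spectrum, whatever their mass and spin. The higher-derivative couplings are arbitrary.

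\medskip
Let $S\subset\mathbb Z^N$ be the set of charges carried by single particles, and assume that $S$ spans $\mathbb R^N$. The graviton gives $0\in S$, and CPT gives $S=-S$. The only other input we need is the rule \cite{Calisto}
\begin{equation}
x,y\in S\quad\Longrightarrow\quad x+y\in S\ \text{ or }\ x-y\in S\,. \label{rule}
\end{equation}
Indeed, if neither charge occurred, the elastic amplitude would have no poles in $s$ at fixed $t$. By the growth condition, it would be at most linear in $s$, in conflict with the graviton pole.

\medskip
The rule does not say which sign is realized. In \cite{Calisto}, this ambiguity is resolved using a non-Abelian symmetry. For $N=2$, they observed that \eqref{rule} is satisfied by a finite set, the hexagon
\begin{equation}
H=\{0,\pm h_1,\pm h_2,\pm h_3\}\,,\qquad h_1+h_2+h_3=0\,, \label{hex}
\end{equation}
with $h_1,h_2$ linearly independent.

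\subsection{Bounds on Charges}

Call $\vec u\in\mathbb R^N$ a \emph{bounded direction} if $\vec u\cdot x$ is bounded for $x\in S$. The bounded directions form a linear subspace $B$, and $S$ is finite if and only if $B=\mathbb R^N$.

\medskip
Let $\vec u,\vec v\in B$ be linearly independent and define $\pi(x)=(\vec u\cdot x,\vec v\cdot x)$. We first show that $\pi(S)$ is a hexagon. Its closure $K\subset\mathbb R^2$ is compact, symmetric and spans the plane. It obeys \eqref{rule}, because the rule is preserved by linear maps and, after passing to a subsequence with a fixed sign, by limits.

\medskip
Choose $h_1,h_2\in K$ that maximize $|\det(h_1,h_2)|$, as in the construction of an Auerbach basis. By \eqref{rule}, we may flip the sign of $h_2$ if necessary so that $h_3=-h_1-h_2\in K$. Introduce the coordinates $w_i=\det(w,h_i)/\det(h_1,h_2)$, which sum to zero. Then
\begin{equation}
h_1=(0,1,-1)\,,\qquad h_2=(-1,0,1)\,,\qquad h_3=(1,-1,0)\,,
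\end{equation}
and maximality gives $|w_i|\le1$ for all $w\in K$.

\medskip
For $w\in K$, one of the points $w\pm h_3=(w_1\pm1,w_2\mp1,w_3)$ lies in $K$. This requires $w_1w_2\le0$. In the same way, $w_2w_3\le0$ and $w_3w_1\le0$. Among three nonzero numbers, two have the same sign. Hence every point of $K$ has a vanishing coordinate, and so equals $\lambda h_i$ for some $i$ and some $|\lambda|\le1$. Suppose that $\lambda h_3\in K$ with $0<\lambda<1$. Then one of
\begin{equation}
\lambda h_3+h_1=(\lambda,1-\lambda,-1)\,,\qquad\lambda h_3-h_1=(\lambda,-1-\lambda,1)
\end{equation}
lies in $K$, although neither has a vanishing coordinate. This is a contradiction, and the other five half-lines are excluded in the same way. Therefore $\pi(S)=K=H$.

\medskip
Now suppose that there were three independent bounded directions. They map $S$ to a bounded spanning subset of $\mathbb R^3$ that obeys \eqref{rule}. This subset contains three independent vectors $x_i$, one of $x_i\pm x_j$ for each pair $i<j$, and their negatives. These are twelve distinct points. A generic linear map from $\mathbb R^3$ onto $\mathbb R^2$ keeps them distinct, but we have just shown that the image has only seven points. We thus obtain our second main result,
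\begin{equation}
\boxed{\ \dim B\le2\,.\ } \label{dimB}
\end{equation}

\medskip
The case of equality can be classified completely. Let $\dim B=2$, and let $S_i$ and $S_0$ be the subsets of $S$ that $\pi$ maps to $h_i$ and $0$. If $x\in S_1$ and $y\in S_2$, then $-x-y\in S_3$, since $h_1-h_2\notin H$. The same holds for all permutations of the indices. Hence the three difference sets $S_i-S_i$ are equal to one set $L$. Using this step twice gives $y+x-x'\in S_2$ for $x,x'\in S_1$. Thus $S_2$ is invariant under its own differences, so $L$ is a group and each $S_i$ is a coset of it. Since $2h_1\notin H$, the rule gives $x-x'\in S_0$, that is, $L\subset S_0$. Conversely, if $w\in S_0$, then one of $x\pm w$ lies in $S_1$, so $w\in L$. Therefore $S$ is a union of seven cosets of $L$. As $S$ spans $\mathbb R^N$ and is generated by $L$, $x$ and $y$, the lattice $L$ has rank $N-2$.

\subsection{The Tower of Charges}

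Under the assumptions of this section, we reach the following conclusions.
\begin{itemize}
\item For $N\ge3$, single particles carry infinitely many distinct charges. The charge $\vec u\cdot x$ is unbounded for every $\vec u$ outside a subspace of dimension at most two. In any basis, at least $N-2$ of the $U(1)$'s have an infinite tower.

\item For $N=2$, the number of charges is infinite unless $S$ is exactly a hexagon. For instance, a tower is forced as soon as there are four non-parallel charges, or two parallel nonzero charges of different length.

\item The tower contains bifundamentals with both charges arbitrarily large, for any $\vec u,\vec v\notin B$. Given $R>0$, choose $y\in S$ with $|\vec v\cdot y|\ge2R$, and then $x\in S$ with $|\vec u\cdot x|\ge R+|\vec u\cdot y|$. If $|\vec v\cdot x|\ge R$, both charges of $x$ have magnitude at least $R$. Otherwise this is true of both $x+y$ and $x-y$, one of which lies in $S$.
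\end{itemize}

\medskip
The bound \eqref{dimB} is the best that follows from \eqref{rule}, as the example $H\times\mathbb Z^{N-2}$ shows. The rule also does not force a sublattice. For $N\ge2$, the slab $\{x:|\vec u\cdot x|\le1\}$ is infinite and obeys \eqref{rule}, but it contains no nonzero sublattice if the components of the unit vector $\vec u$ are rationally independent. This agrees with the observation of \cite{AJNS} that infrared consistency asks for a tower with bifundamentals without visibly asking for a lattice.

\section{Conclusions}
\label{sec:concl}

We have strengthened the argument of \cite{AJNS} for a tower of charged particles in two complementary settings:
\begin{itemize}
\item If the UV-sensitive parameter obeys \eqref{hyp}, a tower is required for fermions as well as scalars. It is superextremal in every direction, has large charges and contains bifundamentals of the 4D gauge fields. Its size is bounded from below by \eqref{count}, and its largest charge-to-mass ratio by \eqref{largeN}.
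\item If gravity is unitarized at tree level, no assumption on this parameter is needed for the existence of a tower. There are infinitely many charges for $N\ge3$, and also for $N=2$ with a single exception.
\end{itemize}

\medskip
The first result is a one-loop statement about the class of EFTs defined by \eqref{hyp}, and \cite{Reverse,CHT} give good reasons to believe that not all consistent theories lie in this class. The second result rests on standard properties of closed-string tree amplitudes, but it does not involve the gauge couplings and so cannot bound $z$. It also says nothing for $N=1$.

\medskip
The main open problem is to bound the masses of the particles required in Sec.~\ref{sec:pole}. It would also be interesting to find out whether the hexagon is excluded by sum rules beyond \eqref{rule}, and to extend Sec.~\ref{sec:circle} to charged vector bosons.

\appendix

\section{Pair Production}
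\label{app:pair}

On the circle, tree amplitudes are the 4D ones with quantized $p_3=n/r$, divided by $2\pi r$. We therefore work in 4D, in the center-of-mass frame, and write $e_u=Q_u/M_4$. The angular momentum of the two photons along the beam is $0$ or $\pm2$.

\medskip
For angular momentum $0$, the photons have equal helicities. The matrix element $\langle0|T_{\mu\nu}|\gamma\gamma\rangle$ vanishes, so there is no graviton exchange. The standard Breit-Wheeler amplitude, squared and summed over final spins, is
\begin{equation}
\sum|\mathcal A_0|^2=2e_u^2e_v^2\,\frac{h(m^2)}{m_T^4}
\end{equation}
with $h$ given in \eqref{h}.

\medskip
For angular momentum $\pm2$, both photons have the same transverse polarization vector $\epsilon$, with $\epsilon^2=0$. Let $j$ be the current of the produced pair, so that $\epsilon\cdot j=2\epsilon\cdot p$ for scalars. The seagull vertex vanishes, and the numerator of the Dirac propagator reduces to the factor $2\epsilon\cdot p$. The two propagators add up to
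\begin{equation}
\frac1{2E(E-p_1)}+\frac1{2E(E+p_1)}=\frac1{m_T^2}\,.
\end{equation}
For both spins, the gauge-theory amplitude is thus $2e_ue_v(\epsilon\cdot p)(\epsilon\cdot j)/m_T^2$. Graviton exchange adds $-T^\gamma_{ik}T^\text{pair}_{ik}/(M_4^2s)$, where $T^\gamma_{ik}=(\vec u\cdot\vec v)\,s\,\epsilon_i\epsilon_k$ and $\epsilon_i\epsilon_kT^\text{pair}_{ik}=(\epsilon\cdot p)(\epsilon\cdot j)$. Hence
\begin{equation}
\mathcal A_2=\frac{2(\epsilon\cdot p)(\epsilon\cdot j)}{M_4^2m_T^2}\left[Q_uQ_v-\tfrac12(\vec u\cdot\vec v)\,m_T^2\right]\,.
\end{equation}
We have $|\epsilon\cdot p|^2=p_T^2/2$, while $\sum|\epsilon\cdot j|^2$ is $2p_T^2$ for scalars and $8E^2-4p_T^2$ for fermions. The polarization average is therefore
\begin{align}
M_4^4\,\overline{|\mathcal A|^2}&=\frac{Q_u^2Q_v^2\,h(m^2)+\left[Q_uQ_v-\frac12(\vec u\cdot\vec v)m_T^2\right]^2h(p_T^2)}{m_T^4}\notag\\
&=\rho+\tfrac14(\vec u\cdot\vec v)^2h(p_T^2)\,. \label{sq}
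\end{align}
For scalars, the 4D angular integral of the interference term agrees with the discontinuity found in Sec.~3.3 of \cite{QED}.

\medskip
The optical theorem on the circle reads
\begin{equation}
2\pi r\,\text{Im}\,\mathcal M=\frac{1}{4\pi r}\sum_n\int\frac{\d p_1\d p_2}{(2\pi)^2\,4E^2}\,2\pi\delta(\sqrt s-2E)\,\overline{|\mathcal A|^2}\,.
\end{equation}
Applying $\frac2\pi\int\d s/s^3$ gives $\frac{1}{256\pi^3r}\sum_n\int\d p_1\d p_2\,\overline{|\mathcal A|^2}/E^7$. In the normalization \eqref{defC}, the charge-dependent part of this is the first term of \eqref{Ca}.

\medskip
To evaluate it, we use $p_T^2=m_T^2-m^2$ and
\begin{equation}
\int\frac{\d p_1}{E^5}=\frac{4}{3m_T^4}\,,\qquad\int\frac{\d p_1}{E^7}=\frac{16}{15m_T^6}\,,\qquad
\int\frac{\d p_2}{m_T^{2k}}=\frac{\pi b_k}{m_n^{2k-1}}\,,
\end{equation}
where $(b_2,b_3,b_4,b_5)=(\frac12,\frac38,\frac5{16},\frac{35}{128})$. For scalars, this gives
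\begin{equation}
P_s=64(b_3-2cb_4+2c^2b_5)\,,\qquad J_s=64(b_2-2cb_3+c^2b_4)\,.
\end{equation}
For fermions, $h_f(w)=8E^2w-2h_s(w)$ implies
\begin{equation}
P_f=320\,b_3-2P_s\,,\qquad J_f=320(b_2-cb_3)-2J_s\,.
\end{equation}
These are the first two rows of Table~\ref{tab}.

\section{Gravitational Form Factor}
\label{app:ff}

At fixed $t$, the $s^2$ term of graviton exchange is
\begin{equation}
2\pi rM_4^4\,\mathcal M\supset-\frac{M_4^2s^2}{t}A_u(t)A_v(t)\,,\qquad A_u(t)=1+\sigma_ut+\ldots\,,
\end{equation}
where $A_u$ is the matrix element of $T^{++}$ in the photon state, normalized to one at $t=0$. Its contribution to $C$ is $-7680\pi^2M_4^2(\sigma_u+\sigma_v)$.

\medskip
The form factor is an overlap of light-front wave functions \cite{BHMS}. A constituent with momentum fraction $\xi$ enters with weight $\xi$, and its relative transverse momentum is shifted by $(1-\xi)\sqrt{-t}$. The shift is along $x^2$, because the graviton carries no KK momentum. The probability that a photon with linear polarization $\epsilon$ is a charged pair is $\frac{e_u^2}{16\pi^3r}\sum_n\int\d\xi\,\d p_2\,|\psi|^2$, with the standard wave functions (see, e.g., \cite{BKS} for fermions)
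\begin{equation}
\psi_s=2\sqrt{\xi(1-\xi)}\,\frac{\epsilon\cdot p_T}{m_T^2}\,,\qquad
\psi_f=\frac{\sqrt2}{m_T^2}\Big((1-2\xi)\,\epsilon\cdot p_T\,,\ \epsilon\times p_T\,,\ m\Big)\,.
\end{equation}
Here $p_T=(p_2,n/r)$, and the components of $\psi_f$ refer to a fixed orthonormal basis of spin states of the pair. We expand the overlap to second order in the shift and use $\xi(1-\xi)^2+(1-\xi)\xi^2=\xi(1-\xi)$. This gives
\begin{equation}
7680\pi^2M_4^2\,\sigma_u=\frac{240\,Q_u^2}{\pi r}\sum_n\int_0^1\d\xi\,\xi(1-\xi)\int\d p_2\left|\frac{\partial\psi}{\partial p_2}\right|^2
\equiv\frac{Q_u^2}{r}\sum_n\frac{F_\epsilon(c_n)}{m_n^3}\,,
\end{equation}
which is manifestly positive. The momentum integrals are
\begin{equation}
\int\d p_2\left(\frac{\partial}{\partial p_2}\frac{p_2}{m_T^2}\right)^2=\frac{\pi}{4m_n^3}\,,\qquad
\int\d p_2\left(\frac{\partial}{\partial p_2}\frac{1}{m_T^2}\right)^2=\frac{\pi}{4m_n^5}\,.
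\end{equation}
The integral of $\xi(1-\xi)$ is $\frac16$, and those of $\xi^2(1-\xi)^2$ and $\xi(1-\xi)(1-2\xi)^2$ are both $\frac1{30}$. For $\epsilon$ along $x^2$ and along $x^3$, we thus find
\begin{align}
F_2&=8\,,&F_3&=8(1-c)&&\text{(scalars)}\,,\\
F_2&=24\,,&F_3&=24+16c&&\text{(fermions)}\,.
\end{align}
The average $F=\frac12(F_2+F_3)$ is the third row of Table~\ref{tab}.

\medskip
As a check, $F_2$ is the form factor of the 3D vector and can be compared with Sec.~2.4 of \cite{AJNS}. In units of $1/(3840\pi|m|)$, the coefficient of $-|\vec u\cdot\vec z|^2$ found there is $2$ for a scalar and $3$ for each of the two 3D fermions in a 4D Dirac mode. Converting to the normalization \eqref{defC} multiplies these numbers by $4$, which gives $8$ and $24$ as required.

\begin{thebibliography}{99}

\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, \emph{The String landscape, black holes and gravity as the weakest force}, hep-th/0601001.

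\bibitem{CRhull} C.~Cheung and G.~N.~Remmen, \emph{Naturalness and the Weak Gravity Conjecture}, arXiv:1402.2287.

\bibitem{HRR1} B.~Heidenreich, M.~Reece and T.~Rudelius, \emph{Sharpening the Weak Gravity Conjecture with Dimensional Reduction}, arXiv:1509.06374.

\bibitem{HRR2} B.~Heidenreich, M.~Reece and T.~Rudelius, \emph{Evidence for a sublattice weak gravity conjecture}, arXiv:1606.08437.

\bibitem{MSS} M.~Montero, G.~Shiu and P.~Soler, \emph{The Weak Gravity Conjecture in three dimensions}, arXiv:1606.08438.

\bibitem{Cota} C.~F.~Cota, A.~Mininno, T.~Weigand and M.~Wiesner, \emph{The Minimal Weak Gravity Conjecture}, arXiv:2312.04619.

\bibitem{DIM} G.~Di Ubaldo, L.~V.~Iliesiu and D.~Maskalaniec, \emph{An Argument for the Weak Gravity Conjecture from Constrained Wormholes}, arXiv:2611.33415.

\bibitem{CR} C.~Cheung and G.~N.~Remmen, \emph{Infrared Consistency and the Weak Gravity Conjecture}, arXiv:1407.7865.

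\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, \emph{Causality, analyticity and an IR obstruction to UV completion}, hep-th/0602178.

\bibitem{BFS} P.~Bittar, S.~Fichet and L.~de Souza, \emph{Gravity-Induced Photon Interactions and Infrared Consistency in any Dimensions}, arXiv:2404.07254.

\bibitem{AJNS} S.~Andriolo, D.~Junghans, T.~Noumi and G.~Shiu, \emph{A Tower Weak Gravity Conjecture from Infrared Consistency}, arXiv:1802.04287.

\bibitem{Bellazzini} B.~Bellazzini, \emph{Softness and amplitudes' positivity for spinning particles}, arXiv:1605.06111.

\bibitem{BRSS} B.~Bellazzini, F.~Riva, J.~Serra and F.~Sgarlata, \emph{Beyond Positivity Bounds and the Fate of Massive Gravity}, arXiv:1710.02539.

\bibitem{dRMT} C.~de Rham, S.~Melville and A.~J.~Tolley, \emph{Improved Positivity Bounds and Massive Gravity}, arXiv:1710.09611.

\bibitem{QED} L.~Alberte, C.~de Rham, S.~Jaitly and A.~J.~Tolley, \emph{QED positivity bounds}, arXiv:2012.05798.

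\bibitem{TAH} J.~Tokuda, K.~Aoki and S.~Hirano, \emph{Gravitational positivity bounds}, arXiv:2007.15009.

\bibitem{CMRS} S.~Caron-Huot, D.~Maz\'a\v c, L.~Rastelli and D.~Simmons-Duffin, \emph{Sharp boundaries for the swampland}, arXiv:2102.08951.

\bibitem{HMRV} J.~Henriksson, B.~McPeak, F.~Russo and A.~Vichi, \emph{Bounding violations of the weak gravity conjecture}, arXiv:2203.08164.

\bibitem{Reverse} L.~Alberte, C.~de Rham, S.~Jaitly and A.~J.~Tolley, \emph{Reverse Bootstrapping: IR Lessons for UV Physics}, arXiv:2111.09226.

\bibitem{CHT} S.~Caron-Huot and J.~Tokuda, \emph{String loops and gravitational positivity bounds: imprint of light particles at high energies}, arXiv:2406.07606.

\bibitem{HHRR} A.~Hillman, Y.-t.~Huang, L.~Rodina and J.~Rumbutis, \emph{Spectral Constraints on Theories of Colored Particles and Gravity}, arXiv:2411.04857.

\bibitem{Calisto} F.~Calisto, C.~Cheung, G.~N.~Remmen, F.~Sciotti and M.~Tarquini, \emph{Completeness from Gravitational Scattering}, arXiv:2512.11955.

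\bibitem{LRR} L.~W.~Lindwasser, L.~Rodina and J.~Rumbutis, \emph{Half-Completeness from Standard Gravitational Dispersion Relations}, arXiv:2610.31665.

\bibitem{Rodina1} L.~Rodina, \emph{Gravity as a Color Detector: Quantum Walks and the Completeness Hypothesis}, arXiv:2612.25053.

\bibitem{Calisto2} F.~Calisto, C.~Cheung, G.~N.~Remmen, F.~Sciotti and M.~Tarquini, \emph{The Equivalence Principle at High Energies Completes the Spectrum}, arXiv:2605.20319.

\bibitem{Rodina2} L.~Rodina, \emph{Charge Completeness from Gravity and an Empty Higher-Spin Mass Window}, arXiv:2612.13057.

\bibitem{HZ} K.~H\"aring and A.~Zhiboedov, \emph{Gravitational Regge bounds}, arXiv:2202.08280.

\bibitem{BHMS} S.~J.~Brodsky, D.~S.~Hwang, B.-Q.~Ma and I.~Schmidt, \emph{Light-cone representation of the spin and orbital angular momentum of relativistic composite systems}, hep-th/0003082.

\bibitem{BKS} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, \emph{Quantum Electrodynamics at Infinite Momentum: Scattering from an External Field}, Phys.\ Rev.\ D {\bf 3} (1971) 1382.

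\end{thebibliography}

\end{document}
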